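\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\DN}{\mathscr D^{\aleph}}
\newcommand{\DP}{\mathscr D^{\wp}}
\newcommand{\cB}{\mathscr B}
\newcommand{\cC}{\mathscr C}
\newcommand{\cE}{\mathscr E}
\newcommand{\cT}{\mathscr T}
\newcommand{\cZ}{\mathscr Z}
\newcommand{\K}{\mathcal K}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sch}{sch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\YD}{YD}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
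\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}{Notation}

\begin{document}
\title[Non-degeneracy of the perturbative categories]{Non-degeneracy of the perturbative categories of the Links--Gould invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anghel, Geer and Patureau-Mirand associated to $sl(m|n)$, at an odd root of unity, a category $\DN$ whose link invariants are the coloured Links--Gould invariants. They conjectured that it is non-degenerate, so that it gives invariants of $3$-manifolds, and proved this for $sl(2|1)$. We settle the conjecture for all $m\neq n$, using paths in an alcove. It always holds for the grading by weights modulo the root lattice. For the coarser grading by $\C/\Z$, it holds exactly when $m-n\not\equiv2\pmod 4$. We then adjoin to $\DN$ invertible objects which rotate the alcove, and obtain a relative modular category. This extends the $3$-manifold invariants to TQFTs, which was open even for $sl(2|1)$.
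\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Links--Gould polynomials are two-variable link invariants, obtained from a family of $2^{mn}$-dimensional representations $V_z$ of $U_q(sl(m|n))$. The first of them dates from 1992 \cite{LG}. These representations have quantum dimension zero, so the Reshetikhin--Turaev construction has to be renormalised by a modified dimension \cite{GP}. At a root of unity, the coloured Jones polynomials assemble into invariants of $3$-manifolds, and one would like to do the same with the coloured Links--Gould polynomials. A related question in physics concerns Chern--Simons theory for supergroups \cite{MW}.

On the topological side, the framework is available. Costantino, Geer and Patureau-Mirand \cite{CGP} showed that a \emph{non-degenerate relative pre-modular} category gives invariants of $3$-manifolds with a cohomology class. De Renzi \cite{D} extended them to TQFTs when the category is \emph{relative modular}. Relative modular categories have been found for simple Lie algebras \cite{DGP}, for $gl(1|1)$ \cite{GY}, for $osp(2|2n)$ \cite{PY} and for $sl(m|n)$ \cite{AGP}. In the last case the surgery colours are projective modules, and not the Links--Gould colours.

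In order to reach the Links--Gould colours, Anghel, Geer and Patureau-Mirand \cite{AGP}, building on \cite{AG}, introduced a second category $\DN$. It is defined for $m\ne n$ at a root of unity of odd order $\ell\geq m+n-1$. One takes the category generated by the $V_z$, the standard module $\mathsf v$ and some one-dimensional modules, and divides by the morphisms which are negligible for the modified trace. They proved that $\DN$ is relative pre-modular.

\begin{conjecture}[Anghel--Geer--Patureau-Mirand, {\cite[Conjecture 4]{AGP}}]
The category $\DN$ is non-degenerate.
\end{conjecture}

They established the case of $sl(2|1)$, which to our knowledge is the only known one. They also conjectured that $\DN$ is relative modular. Geer, Patureau-Mirand and Rupert \cite{GPR} disproved this stronger statement and speculated on refinements of it. They pointed out that it is not known whether even the invariants for $sl(2|1)$ extend to a TQFT.

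In this paper we answer both questions. The answer depends on the grading. Let $\Lambda_R\subseteq\Lambda_W\subset P$ be the root lattice, the weight lattice and the group of perturbative weights. One can grade $\DN$ by $P/\Lambda_R$ or by $P/\Lambda_W=\C/\Z$, and these agree only if $|m-n|=1$. We treat both, together with every lattice $\Lambda_R\subseteq\Lambda\subseteq\Lambda_W$. Let
$$r=[\Lambda:\Lambda_R],\qquad s=[\Lambda_W:\Lambda],\qquad rs=|m-n|,$$
and let $\val_2$ be the $2$-adic valuation.

\begin{theorem}[The non-degeneracy conjecture]\label{T1}
Let $m\neq n$ and let $\ell\ge m+n-1$ be odd. The category $\DN$, graded by $P/\Lambda$, is non-degenerate if and only if $\val_2(r)\neq\val_2(s)+1$. In particular:

1) For the grading by $P/\Lambda_R$, the conjecture holds for all $m,n,\ell$.

2) For the grading by $\C/\Z$, it holds if and only if $m-n\not\equiv2\pmod4$.
\end{theorem}

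Our use of paths parallels the method by which Anghel \cite{A} computed the dimension of the Links--Gould centraliser algebras. She encodes the simple components of tensor products by lattice paths and reads these as pairs of disjoint paths. She then evaluates a sum over all simple modules by gluing paths at their ends. At a root of unity our paths are confined to an alcove $A$, whose points describe two families of $m$ and $n$ non-colliding walkers on a circle of length $\ell$. A move advances one walker by one step.

\begin{theorem}[Combinatorial model in generic degree]\label{T2}
In generic degree, $\DN$ is semi-simple and its simple objects are, up to parity, the Kac modules $V(x)$ with $x\in A$. Up to parity, the multiplicity of $V(y)$ in $V(x)\otimes\mathsf v^{\otimes k}$ is the number of paths of length $k$ from $x$ to $y$ which stay in $A$.
\end{theorem}

Generic semi-simplicity and the role of the alcove are due to \cite{AGP}. We give a proof through the even part of the quantum group, because we need it in that form later. A reflection argument then turns the sums over $A$ which decide non-degeneracy into sums over unconstrained walkers. For Lie algebras one would now have a Gauss sum (see \cite{Le}). Here the modified dimension has a denominator, and we remove it by an expansion along orthogonal isotropic roots.

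The model also shows why $\DN$ fails to be modular. The alcove has rotations which preserve the paths, and they are missing from the translation group of $\DN$. We construct a category in which they are realised by invertible objects.

\begin{theorem}[Relative modular completion]\label{T3}
There are an abelian ribbon category $\cZ$ and a ribbon functor $\DN\to\cZ$ which preserves modified traces and is an equivalence in each generic degree. If $\val_2(r)\neq\val_2(s)+1$ and $\gcd(m,n,\ell,s)=1$, then $\cZ$, graded by $P/\Lambda$, is relative modular.
\end{theorem}

\begin{corollary}[Extension to TQFTs]\label{C4}
Under these two conditions, the $3$-manifold invariants of $\DN$ agree with those of the extended TQFT of $\cZ$, up to a non-zero factor which depends only on the first Betti number.
\end{corollary}

For the grading by $\C/\Z$ we have $s=1$, so the TQFT exists whenever $\DN$ is non-degenerate. This includes $sl(2|1)$. For arbitrary $m,n,\ell$, both conditions hold when $r$ is the odd part of $|m-n|$. For gradings with $\gcd(m,n,\ell,s)>1$, Theorem \ref{T1} still applies, but we make no claim about TQFTs.

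The category $\cZ$ is obtained by semi-simplifying only the even part of the quantum group. This idea appears in the work of Creutzig and Lentner \cite{CL}, who use it to relate quantum $sl(2|1)$ to affine $sl(2)$. Non-degeneracy for categories of Yetter--Drinfeld modules was studied in the finite setting in \cite{Sh,LW}.

\medskip
\noindent\textbf{Structure of the paper.}
Section \ref{S2} collects facts about the quantum group, and Section \ref{S3} about relative modular categories. Section \ref{S4} introduces $\DN$ and its gradings. Theorem \ref{T2} is proved in Section \ref{S5} and Theorem \ref{T1} in Section \ref{S6}. Section \ref{S7} contains the proofs of Theorem \ref{T3} and Corollary \ref{C4}.

\section{The quantum group $U^H_\xi(sl(m|n))$}\label{S2}

\begin{notation}
Fix positive integers $m\ne n$ and an odd $\ell\geq m+n-1$. Put $N=|m-n|$, $\xi^t=e^{2\pi it/\ell}$ and $\{t\}=\xi^t-\xi^{-t}$.
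\end{notation}

\subsection{Weights and the alcove}
Consider the complex space with orthogonal basis $\epsilon_1,\dots,\epsilon_m$, $\delta_1,\dots,\delta_n$, where the $\epsilon_i$ have square $1$ and the $\delta_j$ have square $-1$. Then $\mathfrak h^*$ is the hyperplane where the coordinates add up to zero. We identify any vector with its orthogonal projection to $\mathfrak h^*$, and write $|x|^2=\br{x,x}\in\C$ for $x\in\mathfrak h^*$. Thus $|\epsilon_1|^2=1-\frac1{m-n}$.

The positive roots $\Delta^+=\Delta_0^+\cup\Delta_1^+$ are the even roots $\epsilon_i-\epsilon_j$, $\delta_i-\delta_j$ with $i<j$, and the odd roots $\epsilon_i-\delta_j$. The odd simple root is $\alpha_m=\epsilon_m-\delta_1$. Let $\rho_i$ be the half sum of $\Delta_i^+$ and $\rho=\rho_0-\rho_1$, so
\begin{equation}\label{rho}
2\rho=\sum_i(m-n+1-2i)\epsilon_i+\sum_j(m+n+1-2j)\delta_j .
\end{equation}
The weight $\varpi=\sum_i\epsilon_i=-2\rho_1/(m-n)$ is orthogonal to the even roots, and satisfies $\br{\varpi,\alpha_m}=1$ and $|\varpi|^2\ne0$.

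Let $\Lambda_0\subset\Lambda_R\subseteq\Lambda_W$ be the lattices spanned by the even roots, by all the roots, and by the $\epsilon_i,\delta_j$. Then $\Lambda_W$ is dual to $\Lambda_R$, and $\Lambda_W/\Lambda_R$ is cyclic of order $N$, generated by $\epsilon_1$. We have $\rho\in\Lambda_W$ and $2\rho\in\Lambda_R$. The \emph{perturbative weights} form the group $P=\Lambda_W+\C\varpi$. Since $\ell$ is odd, for $\beta\in\Lambda_0$ we have
\begin{equation}\label{star}
\xi^{2\br{\beta,\eta}}=1\ \text{ for all }\eta\in\{\epsilon_i,\delta_j\}\quad\Longrightarrow\quad\beta\in\ell\Lambda_0 .
\end{equation}

The groups $W=S_m\times S_n$ and $W_\ell=W\ltimes\ell\Lambda_0$ act on $P$. They act trivially on $P/\Lambda_0$ and preserve the function $\xi^{|x|^2}$. A point $x$ is \emph{regular} if $\br{x,\alpha}\notin\ell\Z$ for all even roots $\alpha$. It is \emph{generic} if $\br{x,\alpha_m}\notin\frac12\Z$.

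\begin{definition}[The alcove]
With $\alpha^\vee=2\alpha/|\alpha|^2$, let
\begin{align*}
A&=\{x\in P\mid 0<\br{x,\alpha^\vee}<\ell\text{ for all }\alpha\in\Delta_0^+\},\\
\bar A&=\{x\in P\mid 0<\br{x,\alpha^\vee}\le\ell\text{ for all }\alpha\in\Delta_0^+\}.
\end{align*}
\end{definition}

The group $W_\ell$ acts freely on the regular points, with fundamental domain $A$, and no two points of $\bar A$ are conjugate. A function is \emph{alternating} if $\phi(wx)=\sgn(w)\phi(x)$ for all $w\in W_\ell$. It then vanishes at the non-regular points and is determined by its values on $A$.

\begin{notation}
For $x,y\in P$ and $i=0,1$, put
$$S(x,y)=\sum_{w\in W}\sgn(w)\,\xi^{2\br{wx,y}},\qquad D_i(x)=\prod_{\alpha\in\Delta_i^+}\{\br{\alpha,x}\},\qquad d(x)=\frac{D_0(x)}{D_1(x)}.$$
The function $S$ is symmetric, and alternating in each variable. For generic $x$ we have $D_1(x)\ne0$, because positive odd roots are congruent to $\alpha_m$ modulo $\Lambda_0$. On generic points $d$ is alternating and $\ell\Lambda_W$-periodic, and $d(-x)=(-1)^{|\Delta^+|}d(x)$.
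\end{notation}

\subsection{Modules}
Let $U=U^H_\xi(sl(m|n))$ be the unrolled quantum group of \cite[Section 2]{AGP}. It has generators $H_i,K_i^{\pm1},E_i,F_i$, subject to the usual relations and to $E_\alpha^\ell=F_\alpha^\ell=0$ for even $\alpha$. Let $U_0$ be the subalgebra obtained by omitting the odd generators $E_m,F_m$.

We denote by $\DP$ and $\cE$ the categories of finite-dimensional weight supermodules over $U$ and $U_0$, with weights in $P$ and even morphisms. Let $\Pi$ be the odd trivial module. For $x\in P$, let $L(x)$ be the even simple $U_0$-module of highest weight $x-\rho$. We write
$$\sch_Y(x)=\sum_\mu\operatorname{sdim}(Y_\mu)\,\xi^{2\br{\mu,x}},\qquad\Phi_{Y,X}=\ptr_Y(c_{Y,X}c_{X,Y}).$$
The endomorphism $\Phi_{Y,X}$ of $X$ is an open Hopf link, and it is natural in $X$.

\begin{proposition}[\cite{AGP,GP}; see also \cite{AP,CP}]\label{facts}
1) The category $\DP$ is ribbon, with pivot acting as $K_{2\rho}$. On a highest weight module $X$ of weight $x-\rho$,
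$$\theta_X=\xi^{|x|^2-|\rho|^2}\Id,\qquad \Phi_{Y,X}=\sch_Y(x)\Id .$$
The same holds for $\cE$, with $\rho_0$ in place of $\rho$.

2) For $x\in\bar A$, the character of $L(x)$ is given by Weyl's formula. In particular
$$D_0(y)\sch_{L(x)}(y)=S(x+\rho_1,y)=\xi^{2\br{\rho_1,y}}S(x,y),$$
and the quantum dimension $D_0(x)/D_0(\rho)$ of $L(x)$ is non-zero exactly when $x\in A$.
\end{proposition}

\subsection{The odd part as a braided Hopf algebra}
Let $\K$ be a Hopf algebra with invertible antipode in an abelian rigid braided category $\cC$, and let $\K^+$ be the kernel of its counit. We use the following standard facts about the category $\YD_\K(\cC)$ of Yetter--Drinfeld modules (see \cite{Be} and \cite[Chapters 3--4]{HS}).

\begin{itemize}
\item[(Y1)] It is abelian, rigid and braided. If $a$ is the action and $b$ the coaction, its braiding is $(a_Y\otimes\Id)(\Id\otimes c_{X,Y})(b_X\otimes\Id)$.
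\item[(Y2)] For $M\in\cC$, the object $\K\otimes M$ has two Yetter--Drinfeld structures. The first, $\Ind M$, has the regular action and the adjoint coaction. The second, $\Coind M$, has the regular coaction and the adjoint action. If $Y^{co}$ denotes the coinvariants, then
$$\Hom(\Ind M,Y)=\Hom_\cC(M,Y^{co}),\qquad\Hom(Y,\Coind M)=\Hom_\cC(Y/\K^+Y,M).$$
\item[(Y3)] As a $\K$-module, $\Ind(M)\otimes X$ is free on $M\otimes X$.
\end{itemize}
By (Y2), the identity of $M$ gives a natural map $\varphi_M:\Ind M\to\Coind M$. All these constructions are given by diagrams, so braided functors preserve them.

\begin{proposition}\label{YD}
There is a Hopf algebra $\K$ in $\cE$, with supercharacter $\prod_{\alpha\in\Delta_1^+}(1-e^{-\alpha})$ and dimension $2^{mn}$, such that $\DP\simeq\YD_\K(\cE)$ as braided categories. The forgetful functor is the restriction to $U_0$.
\end{proposition}

\begin{proof}
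Let $\mathscr V$ be the category of $P$-graded superspaces, braided by the super flip multiplied by $\xi^{\br{\lambda,\mu}}$. The elements $F_iK_i^{-1}$ generate a Hopf algebra $U^-$ in $\mathscr V$, and those with $i\ne m$ generate a Hopf subalgebra $U_0^-$. The quasi-$R$-matrix identifies the positive part of $U$ with the dual of $U^-$. This gives the usual description of a quantum group as a double \cite{Ma}:
$$\DP=\YD_{U^-}(\mathscr V),\qquad\cE=\YD_{U_0^-}(\mathscr V).$$
Killing the odd generator gives a Hopf projection $U^-\to U_0^-$. Hence $U^-=\K\rtimes U_0^-$ for a Hopf algebra $\K$ in $\cE$, whose character is read from the PBW bases. By \cite[Proposition 4.2.3]{Be} (see also \cite{BLS}), there is a braided isomorphism $\YD_{\K\rtimes U_0^-}(\mathscr V)\simeq\YD_\K(\YD_{U_0^-}(\mathscr V))$.
\end{proof}

We call $\br{\mu,\varpi}$ the \emph{height} of a weight $\mu$. Objects of $\cE$ split according to height. In particular $\K=\bigoplus_{j\ge0}\K^j$, where $\K^j$ has height $-j$ and parity $j$, and $\K^0=\C$.

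\section{Relative modular categories}\label{S3}

We follow \cite[Section 2.3]{AGP}. An \emph{m-trace} on an ideal of a ribbon category is a family of linear forms $\mathsf t_X$ on endomorphisms which is cyclic and compatible with partial traces. We put $\mathsf d(X)=\mathsf t_X(\Id)$. For $X,Y$ in the ideal, the axioms give
\begin{equation}\label{hopf}
\mathsf t_X(\Phi_{Y,X})=\mathsf t_Y(\Phi_{X,Y}).
\end{equation}
Suppose that the ideal is generated by a simple object $V$. Then each of its objects $X$ is a retract of $V\otimes V^*\otimes X$, by some maps $\iota,\kappa$, and
\begin{equation}\label{trace}
\mathsf t_X(f)\Id_V=\mathsf d(V)\,\ptr_{V^*\otimes X}(\iota f\kappa).
\end{equation}
Conversely, if $\operatorname{End}(V\otimes V)$ is commutative, then this ideal has an m-trace with any given value of $\mathsf d(V)$ \cite[Section 3]{GKP}.

\begin{definition}[Relative pre-modular category]
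Let $\cC$ be a ribbon category graded by an abelian group $\mathsf G$, with a non-zero m-trace on its projective objects. Let $\mathsf X\subset\mathsf G$ be a symmetric subset such that finitely many translates of it never cover $\mathsf G$. Degrees outside $\mathsf X$ are called generic. The category is \emph{relative pre-modular}, with translation group $\mathsf Z$, if:

1) There is a monoidal functor $\sigma:\mathsf Z\to\cC_0$. The objects $\sigma(k)$ have trivial twist and dimension $\pm1$, and for $k\ne0$ tensoring with $\sigma(k)$ fixes no simple object.

2) The double braiding of $\sigma(k)$ with $\cC_g$ is a scalar $\psi(g,k)$, where $\psi$ is a bicharacter.

3) For generic $g$, the category $\cC_g$ is semi-simple and its simple objects have epimorphic evaluations. They form finitely many $\mathsf Z$-orbits, with representatives $\Theta(g)$.
\end{definition}

For generic $g$ and $V'\in\Theta(g)$, we identify endomorphisms of simple objects with scalars and put
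\begin{equation}\label{Delta}
\Delta_-=\theta_{V'}^{-1}\sum_{V\in\Theta(g)}\mathsf d(V)\theta_V^{-1}\Phi_{V,V'},\qquad
\Delta_+=\theta_{V'}\sum_{V\in\Theta(g)}\mathsf d(V)\theta_V\Phi_{V^*,V'} .
\end{equation}
For generic $h$ and $X\in\cC_0$, let $f^h_X=\sum_{V\in\Theta(h)}\mathsf d(V)\Phi_{V,X}$. This is a strand $X$ encircled by the \emph{Kirby colour} $\Omega_h=\sum_{V\in\Theta(h)}\mathsf d(V)V$.

\begin{definition}
The category is \emph{non-degenerate} if $\Delta_+\Delta_-\ne0$. It is \emph{relative modular} if there is $\zeta\ne0$ such that, for all generic $g,h$ and all $V,V'\in\Theta(g)$,
\begin{equation}\label{mod}
\mathsf d(V)\,f^h_{V\otimes V'^*}=\begin{cases}\zeta\cdot\operatorname{coev}_V\circ\operatorname{ev}_V&\text{if }V=V',\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{definition}

\begin{theorem}[\cite{CGP,D}]\label{top}
Let $\cC$ be relative pre-modular.

1) A strand of degree $0$ can be slid over a circle with a Kirby colour. In particular $c_{Y,X}c_{X,Y}(f^h_X\otimes\Id_Y)=f_X^h\otimes\Id_Y$ for $X,Y\in\cC_0$.

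2) If $\cC$ is non-degenerate, it defines an invariant of admissible triples made of a closed $3$-manifold $M$, a coloured graph $T$ and a class $\omega\in H^1(M\setminus T;\mathsf G)$:
$$\mathsf N_\cC(M,T,\omega)=\Delta_+^{-b_+}\Delta_-^{-b_-}F'(L\cup T).$$
Here $L$ is a surgery link with generic Kirby colours prescribed by $\omega$, its linking matrix has $b_+$ positive and $b_-$ negative eigenvalues, and $F'$ is the renormalised Reshetikhin--Turaev invariant. The number $F'(L\cup T)$ does not depend on the representatives $\Theta(g)$.

3) If $\cC$ is relative modular, then $\mathsf N_\cC$, normalised by a factor depending only on $b_1(M)$, extends to a $\mathsf Z$-graded extended TQFT.
\end{theorem}

\section{The perturbative category $\DN$}\label{S4}

For $z\notin\frac12\Z$, let $V_z$ be the simple $U$-module of highest weight $z\varpi$. Let $\mathsf v$ be the standard module, with weights $\epsilon_i,\delta_j$, and let $\varepsilon$ be the one-dimensional module of weight $\ell\varpi$. The modules $V_z$ generate an ideal $\mathcal I^\wp$ of $\DP$, which carries a non-zero m-trace $\mathsf t$ \cite{AGP}.

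\begin{definition}[\cite{AGP}]
Let $\bar{\mathscr D}^\wp$ be the full subcategory generated by $\mathsf v,\Pi,\varepsilon$ and the $V_z$ under tensor products, duals, sums and retracts. The category $\DN$ is its quotient by the tensor ideal of morphisms which are negligible for $\mathsf t$.
\end{definition}

We use only two properties of this tensor ideal. An object of $\mathcal I^\wp$ on which $\mathsf t$ vanishes becomes zero. If $f$ is a negligible morphism in $\mathcal I^\wp$, then $\mathsf t(ff')=0$ for all $f'$.

Fix $\Lambda_R\subseteq\Lambda\subseteq\Lambda_W$. We grade all our categories by the class of the weights in $\mathsf G=P/\Lambda$. The set $\mathsf X$ is the finite subgroup formed by the classes of non-generic weights. The translation groups are controlled by
$$\Gamma_\Lambda=\{\gamma\in\Lambda\mid 2\br{\gamma,\Lambda}\subseteq\ell\Z\},\qquad \tau:\Gamma_\Lambda\to\{\pm1\},\quad\tau(\gamma)=\xi^{|\gamma|^2}.$$

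\begin{lemma}\label{radical}
1) We have $\ell\Lambda_R\subseteq\Gamma_\Lambda\subseteq\ell\Lambda_W$, and so $\xi^{2\br{\gamma,\mu}}=1$ for $\gamma\in\Gamma_\Lambda$ and $\mu\in\rho+\Lambda$. The map $\tau$ is a character, trivial on $\ell\Lambda_R$.

2) The character $\tau$ is trivial if and only if $\val_2(r)\ne\val_2(s)+1$.

3) If $\gcd(m,n,\ell,s)=1$, then $\Gamma_\Lambda\cap\Lambda_0=\ell\Lambda_0$.
\end{lemma}

\begin{proof}
1) For $\gamma\in\Gamma_\Lambda$ and a root $\alpha$, the integer $\br{\gamma,\alpha}$ is divisible by $\ell$, since $\ell$ is odd. Hence $\gamma\in\ell\Lambda_W$. The rest follows from the definitions and from $2\rho\in\Lambda_R$.

2) We have $\Lambda=\Lambda_R+\Z s\epsilon_1$. Let $\gamma=\ell\nu$ with $\nu\in k\epsilon_1+\Lambda_R$. Then $\gamma\in\Lambda$ means $s\mid\ell k$, and $2\br{\nu,s\epsilon_1}\in\Z$ means $r\mid 2k$. When both hold,
$$\tau(\gamma)=e^{\pm2\pi i\ell k^2/N}=(-1)^{(\ell k/s)(2k/r)}.$$
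This is $-1$ exactly when $\val_2(s)=\val_2(k)=\val_2(r)-1$. If $\val_2(r)=\val_2(s)+1$, such a $k$ is given by $2^{\val_2(s)}$ times the odd part of $N$.

3) Let $\gamma\in\Gamma_\Lambda\cap\Lambda_0$. By 1), the integers $\br{\gamma,\epsilon_i}$ and $\br{\gamma,\delta_j}$ all have the same residue $c$ modulo $\ell$. Each of the two families has sum zero, so $mc\equiv nc\equiv0$. Also $2sc\equiv0$, since $s\epsilon_1\in\Lambda$. Hence $c\equiv0$, and we apply \eqref{star}.
\end{proof}

\begin{definition}
A finite index subgroup $\Gamma\subseteq\ker\tau$ is \emph{admissible} if $\Gamma\cap\Lambda_0=\ell\Lambda_0$.
\end{definition}

For $\gamma\in\Gamma_\Lambda$ and $w\in W$ we have $w\gamma-\gamma\in\ell\Lambda_0$. Therefore $\Gamma_\Lambda/\ell\Lambda_0$ acts on $A$: the point $\gamma\star x$ is the point of $A$ in the orbit $W_\ell(x+\gamma)$. If $\Gamma$ is admissible, then $W\ltimes\Gamma$ acts freely on the regular points, because $wx+\gamma=x$ forces $\gamma\in\Lambda_0$. So $\Gamma/\ell\Lambda_0$ acts freely on $A\cap(\rho+g)$. We denote by $\Theta_\Gamma(g)$ a set of representatives of its finitely many orbits.

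The translation group of $\DN$ is generated by $\Pi$ and a power $\varepsilon^{\otimes p}$ with $p\ge1$. This power must have degree $0$, trivial double braiding with degree $0$, and trivial twist. These conditions read $p\ell\varpi\in\ker\tau$, and they always hold for $p=N$. We allow any such $p$. The lattice
$$\Gamma_p=\ell\Lambda_0\oplus\Z p\ell\varpi$$
is admissible.

\section{Combinatorial model for the tensor products}\label{S5}

We first describe tensor products of $U_0$-modules by paths. Then we carry this description over to $U$-modules of generic degree.

\subsection{Paths in the alcove}
A point $x=\sum x_i\epsilon_i+\sum x'_j\delta_j$ of $P$ lies in $A$ exactly when
$$x_1>\dots>x_m>x_1-\ell,\qquad x'_1>\dots>x'_n>x'_1-\ell .$$
The differences within each family are integers. So $x$ describes two families of walkers on a circle of length $\ell$, with no collision inside a family. A \emph{move} replaces $x$ by $x+\eta$, where $\eta\in\{\epsilon_i,\delta_j\}$.

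\begin{lemma}\label{ext}
A module in $\cE$ whose character is a sum of characters of modules $L(x)$ with $x\in\bar A$ is, up to parities, their direct sum.
\end{lemma}

\begin{proof}
The character determines the composition factors up to parity. Since $U_0$ is even, it suffices to show that $L(x)$ and $L(y)$ have no non-split extension for $x,y\in\bar A$. Suppose that they have one. Then $x-y\in\Lambda_0$, and every $\Phi_{Y,-}$ has the same eigenvalue on both modules.

Take for $Y$ the modules $L(\rho+\epsilon_1+\dots+\epsilon_k)$ and $L(\rho+\delta_1+\dots+\delta_k)$, whose labels lie in $\bar A$. By Proposition \ref{facts}, the eigenvalues on $L(x)$ are the elementary symmetric functions of the $\xi^{2\br{\epsilon_i,x+\rho_1}}$ and of the $\xi^{2\br{\delta_j,x+\rho_1}}$. By \eqref{star} we get $y-wx\in\ell\Lambda_0$ for some $w\in W$, and hence $y=x$.

Now lift the highest weight vector of the quotient to a weight vector. The submodule it generates has a one-dimensional top weight space, so it is a complement to the simple submodule. This is a contradiction.
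\end{proof}

Call a module of $\cE$ \emph{null} if all its endomorphisms have quantum trace zero. Null modules are stable under sums, retracts, duals and tensoring with any module. Let $\cT\subset\cE$ consist of the direct sums of a null module and of modules $L(x)$, $\Pi\otimes L(x)$ with $x\in A$.

\begin{proposition}\label{paths}
1) For $x\in A$, the module $L(x)\otimes\mathsf v^{\otimes k}$ is the direct sum of a null module and of one copy of $L(y)$, up to parity, for each path of length $k$ in $A$ from $x$ to a point $y$.

2) The category $\cT$ is stable under retracts, duals and tensor products.

3) The module $\K$ lies in $\cT$, and it is a direct sum of pairwise non-isomorphic simple modules.
\end{proposition}

\begin{proof}
1) By Pieri's rule, the character of $L(x)\otimes\mathsf v$ is the sum of the Weyl characters labelled by those $x+\eta$ which lie in $\bar A$. By Lemma \ref{ext}, the module splits accordingly. The summands with $x+\eta\notin A$ are simple of quantum dimension zero, hence null. We iterate this $k$ times.

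2) Retracts are handled by the Krull--Schmidt theorem, and duality permutes the $L(x)$ with $x\in A$. Any $x\in A$ can be written as
$$x=\rho+z\varpi+\sum\lambda_i\epsilon_i+\sum\mu_j\delta_j,$$
where $\lambda,\mu$ are partitions with $\lambda_m=\mu_n=0$, $\lambda_1\le\ell-m$ and $\mu_1\le\ell-n$. Adding their boxes one by one gives a path in $A$ from $\rho+z\varpi$ to $x$. So, up to parity, $L(x)$ is a retract of $L(\rho+z\varpi)\otimes\mathsf v^{\otimes k}$. Tensoring with the one-dimensional module $L(\rho+z\varpi)$ preserves $\cT$, and so does tensoring with $\mathsf v$, by 1).

3) By the dual Cauchy identity, the character of $\K$ is $\sum_\mu s_\mu(e^{-\epsilon})s_{\mu'}(e^{\delta})$, where $\mu$ runs over the partitions with at most $m$ rows and $n$ columns. These are distinct Weyl characters, and their labels satisfy $\br{x,\alpha^\vee}\le m+n-1\le\ell$. We apply Lemma \ref{ext}.
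\end{proof}

\begin{definition}
Let $\cB$ be the quotient of $\cT$ by the morphisms which factor through null modules.
\end{definition}

This is a semi-simple ribbon category, with simple objects $L(x)$ and $\Pi\otimes L(x)$ for $x\in A$. It is graded by $P/\Lambda_0\times\Z/2$, and in particular by height. The image of $\K$ is a Hopf algebra in $\cB$, which we still denote by $\K$.

\subsection{Kac modules in generic degree}
The \emph{Kac module} $V(x)=\Ind L(x)$ is a highest weight $U$-module of weight $x-\rho$. Propositions \ref{facts} and \ref{YD} give, for $x\in A$ and $y$ regular and generic,
\begin{equation}\label{sch}
\sch_{V(x)}(y)=S(x,y)/d(y).
\end{equation}

\begin{lemma}\label{ind}
Let $g$ be generic, and let $\cC$ be $\cE$ or $\cB$. Then $\Ind:\cC_g\to\YD_\K(\cC)_g$ is an equivalence. Moreover, $\Ind(M)\otimes X\simeq\Ind(M\otimes X)$ whenever this object has generic degree.
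\end{lemma}

\begin{proof}
Let $R=V(\rho+z\varpi)$, for any $z\in\C$. For generic $x$ we have
$$\sch_R(x)=\xi^{2\br{z\varpi-\rho_1,x}}D_1(x)\ne0.$$
So for $Y\in\DP_g$ the map $\Phi_{R,Y}$ is invertible, as one checks on composition factors. It follows that
\begin{equation}\label{retract}
Y\text{ is a retract of }R\otimes R^*\otimes Y .
\end{equation}
By (Y3), $Y$ is projective over the local algebra $\K$, and hence free.

Let $M\in\cE_g$ be simple and let $Y$ be a simple quotient of $\Ind M$. Then $Y/\K^+Y=M$, so freeness gives $\dim Y=\dim\K\cdot\dim M$. Thus $\Ind M$ is simple, and the non-zero map $\varphi_M$ is invertible. Since $\Ind$ and $\Coind$ are exact, $\varphi_M$ is invertible for all $M\in\cE_g$. Applying the functor $\cT\to\cB$, we get the same for all $M\in\cB_g$.

The rest of the argument applies to both categories. The functor $\Ind$ is fully faithful, since
$$\Hom(\Ind M,\Ind M')\simeq\Hom(\Ind M,\Coind M')=\Hom_\cC(M,M').$$
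Given $Y\ne0$ of degree $g$, let $M\subseteq Y$ be a component whose height has maximal real part. Then $M\subseteq Y^{co}$, and the projection $Y\to M$ kills $\K^+Y$. By (Y2) we obtain maps $\Ind M\to Y\to\Coind M$ whose composition is $\varphi_M$. So $\Ind M$ splits off, and by induction on the length $Y$ is induced. Necessarily $Y\simeq\Ind(Y/\K^+Y)$, and the last statement follows from (Y3).
\end{proof}

In particular $V_z=V(\rho+z\varpi)$. By \eqref{retract}, any single $V_z$ generates $\mathcal I^\wp$, and this ideal contains all objects of generic degree. By \eqref{trace} we have $\mathsf d(V_z)\ne0$.

Let $x=\rho+z\varpi$ and let $y\in A$ be generic. Equations \eqref{hopf} and \eqref{sch} give
$$\mathsf d(V(y))\,S(x,y)/d(y)=\mathsf d(V_z)\,S(x,y)/d(x).$$
Here $S(x,y)=\xi^{2\br{z\varpi-\rho_1,y}}D_0(y)\ne0$. Rescaling $\mathsf t$ does not affect non-degeneracy, so we may assume that
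\begin{equation}\label{dim}
\mathsf d(V(y))=d(y)\ne0\qquad\text{for all generic }y\in A .
\end{equation}

\begin{notation}
Let $\mathscr D'\subset\DP$ consist of the modules whose restriction to $U_0$ lies in $\cT$. By Proposition \ref{paths}, this is a ribbon subcategory which contains $\bar{\mathscr D}^\wp$ and every $V(x)$ with $x\in A$.
\end{notation}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $g$ be generic. Since $M$ is a $U_0$-summand of $\Ind M$, Lemma \ref{ind} gives an equivalence $\Ind:\cT_g\to\mathscr D'_g$.

Let $M$ be null. We claim that $\mathsf t$ vanishes on $\Ind M$. Otherwise, by \eqref{trace}, $V_z$ would be a retract of some $\Ind(M)\otimes Y$. This product is null as a $U_0$-module, whereas $V_z$ has the one-dimensional $U_0$-summand $L(\rho+z\varpi)$. The claim follows. Together with \eqref{dim}, it shows that the negligible morphisms of degree $g$ are exactly those which factor through some $\Ind M$ with $M$ null.

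Finally, $V(x)\otimes\mathsf v^{\otimes k}\simeq\Ind(L(x)\otimes\mathsf v^{\otimes k})$. So Proposition \ref{paths} gives the multiplicities. The paths constructed in its proof show that every generic $V(x)$ with $x\in A$ belongs to $\bar{\mathscr D}^\wp$. We conclude that $\DN_g\simeq\cB_g$.
\end{proof}

\begin{remark}
For $sl(2|1)$, the weights of $\K$ have coordinates $(0,0),(1,0),(0,1),(-1,1)$ with respect to $H_1,H_2$. These are the four moves of \cite{A}, and the alcove restricts the first coordinate of a highest weight to the interval $[0,\ell-2]$.
\end{remark}

\section{Proof of the Conjecture}\label{S6}

By Theorem \ref{T2}, we can take $\Theta(g)=\{V(x)\mid x\in\Theta_\Gamma(g)\}$ for $\DN$, where $\Gamma=\Gamma_p$. We now compute the sums \eqref{Delta}, for any admissible $\Gamma$.

\subsection{Gluing over the alcove}
The first step replaces a sum over non-colliding walkers by a sum over unconstrained ones. It loosely resembles the gluing in \cite{A}, and it is a form of the reflection principle \cite{GZ}.

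\begin{lemma}\label{glue}
Let $\phi$ be an alternating function on $\rho+g$. Let $y\in P$ be such that $\phi(x)\xi^{2\br{x,y}}$ is $\Gamma$-periodic. Then
$$\sum_{x\in\Theta_\Gamma(g)}\phi(x)S(x,y)=\sum_{x\in(\rho+g)/\Gamma}\phi(x)\,\xi^{2\br{x,y}}.$$
\end{lemma}

\begin{proof}
We have $\phi(x)S(x,y)=\sum_{w\in W}\phi(wx)\xi^{2\br{wx,y}}$. Since $W\ltimes\Gamma$ acts freely on the regular points, the $wx$ represent each regular class of $(\rho+g)/\Gamma$ exactly once. On the other classes, $\phi$ vanishes.
\end{proof}

\subsection{Expansion of the modified dimension}
The second step uses the Kac--Wakimoto denominator identity \cite{KW}, which for $sl(m|n)$ is a classical determinant.

\begin{lemma}\label{expand}
Let $g$ be generic. On $\rho+g$, the function $d$ is a finite sum
$$d(x)=\sum_\nu C_\nu\,\xi^{2\br{\nu,x}},$$
where the $C_\nu$ are constants, and each $\nu$ satisfies $\nu\in\rho+\Lambda_R$ and $|\nu|^2=|\rho|^2$.
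\end{lemma}

\begin{proof}
Suppose that $m>n$. The other case follows by exchanging the two families. The Cauchy--Vandermonde determinant, with rows $i\le m$ and columns $j\le n$, $k\le N$, is
$$\det\Big(\frac1{X_i-Y_j}\ \Big|\ X_i^{k-1}\Big)=\pm\frac{\prod_{i<i'}(X_i-X_{i'})\prod_{j<j'}(Y_j-Y_{j'})}{\prod_{i,j}(X_i-Y_j)} .$$
Put $a_i=\br{\epsilon_i,x}$, $b_j=\br{\delta_j,x}$, $X_i=\xi^{2a_i}$ and $Y_j=\xi^{2b_j}$. Multiplying row $i$ by $\xi^{(1-N)a_i}$ and column $j$ by $\xi^{(1+N)b_j}$, we obtain
$$d(x)=\pm\det\Big(\frac{\xi^{-N(a_i-b_j)}}{\{a_i-b_j\}}\ \Big|\ \xi^{(2k-1-N)a_i}\Big).$$
For $t=a_i-b_j$, the number $\xi^{-2\ell t}=e^{-4\pi i\br{x,\alpha_m}}$ is constant on $\rho+g$ and different from $1$. We use the expansion
$$\frac{\xi^{-Nt}}{\{t\}}=\frac1{1-\xi^{-2\ell t}}\sum_{u=0}^{\ell-1}\xi^{-(N+1+2u)t}.$$
It writes the determinant as a combination of functions $\xi^{2\br{\nu,x}}$, with
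$$\nu=\sum_{k=1}^N\Big(k-\frac{N+1}2\Big)\epsilon_{w(n+k)}-\sum_{j=1}^n\Big(u_j+\frac{N+1}2\Big)(\epsilon_{w(j)}-\delta_j),\qquad w\in S_m,\ u_j\in\Z .$$
The coordinates of $\nu$ lie in $\frac{N+1}2+\Z$ and add up to zero. By \eqref{rho} the same holds for $\rho$, so $\nu-\rho\in\Lambda_R$.

The roots $\epsilon_{w(j)}-\delta_j$ are isotropic, mutually orthogonal, and orthogonal to the first sum. Hence $|\nu|^2=\sum_{k=1}^N(k-\frac{N+1}2)^2$. This equals $|\rho|^2$, because in \eqref{rho} the contributions of $\epsilon_{N+1},\dots,\epsilon_m$ cancel those of the $\delta_j$.
\end{proof}

\subsection{The stabilisation coefficients}
By Lemma \ref{radical}, the following Gauss sums are well defined:
$$G_\pm=\sum_{\mu\in(\rho+\Lambda)/\Gamma}\xi^{\pm|\mu|^2}.$$

\begin{theorem}[Closed formula]\label{gauss}
We have $\Delta_-=\xi^{3|\rho|^2}G_-$ and $\Delta_+=(-1)^{|\Delta^+|}\xi^{-3|\rho|^2}G_+$.
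\end{theorem}

\begin{proof}
Take $V'=V(y)$ in \eqref{Delta}, and note that $\sch_{V^*}(y)=\sch_V(-y)$. Proposition \ref{facts} and equations \eqref{sch}, \eqref{dim} give
$$\Delta_\pm=\frac{\xi^{\mp2|\rho|^2}}{d(\mp y)}\sum_{x\in\Theta_\Gamma(g)}d(x)\,\xi^{\pm|x|^2\pm|y|^2}S(x,\mp y).$$
The function $d(x)\xi^{\pm|x|^2}$ is alternating. The function $d(x)\xi^{\pm|x-y|^2}$ is $\Gamma$-periodic, because $x-y\in\Lambda$. So Lemma \ref{glue} applies, and with $x=y+\lambda$ we get
$$\Delta_\pm=\frac{\xi^{\mp2|\rho|^2}}{d(\mp y)}\sum_{\lambda\in\Lambda/\Gamma}d(y+\lambda)\,\xi^{\pm|\lambda|^2}.$$
We insert Lemma \ref{expand} and complete the square. Since $\pm\nu\in\rho+\Lambda$, the last sum equals
$$\sum_\nu C_\nu\,\xi^{2\br{\nu,y}}\,\xi^{\mp|\nu|^2}\sum_{\lambda\in\Lambda/\Gamma}\xi^{\pm|\lambda\pm\nu|^2}=d(y)\,\xi^{\mp|\rho|^2}G_\pm .$$
It remains to use $d(-y)=(-1)^{|\Delta^+|}d(y)$.
\end{proof}

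\begin{proof}[Proof of Theorem \ref{T1}]
By orthogonality of characters and Lemma \ref{radical} 1),
$$G_+G_-=\sum_{\lambda\in\Lambda/\Gamma}\xi^{|\lambda|^2}\sum_{\mu\in(\rho+\Lambda)/\Gamma}\xi^{2\br{\lambda,\mu}}=[\Lambda:\Gamma]\sum_{\gamma\in\Gamma_\Lambda/\Gamma}\tau(\gamma).$$
Thus $\Delta_+\Delta_-\ne0$ if and only if $\tau$ is trivial, whatever the choice of $p$. We conclude by Lemma \ref{radical} 2). The two particular cases are $(r,s)=(1,N)$ and $(r,s)=(N,1)$.
\end{proof}

\begin{remark}
The first degenerate case is $sl(3|1)$, graded by $\C/\Z$. There $\varepsilon$ has degree $0$ and trivial double braiding with degree $0$, but its twist is $-1$. So the terms of \eqref{Delta} cancel in pairs.
\end{remark}

\section{A relative modular category from the rotations of the alcove}\label{S7}

\subsection{The category $\cZ$}

\begin{definition}
Let $\cZ=\YD_\K(\cB)$, and let $\pi:\mathscr D'\to\cZ$ be the braided functor induced by $\cT\to\cB$.
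\end{definition}

The category $\cZ$ is abelian, rigid and braided, and its unit is simple. The functor $\pi$ commutes with $\Ind$. By Lemma \ref{ind}, in a generic degree $g$ it is identified with $\cT_g\to\cB_g$. So it is full and essentially surjective there, and $\cZ_g$ is semi-simple. We keep the notation $V(x)$ for $\pi V(x)$.

\begin{proposition}\label{ribbon}
The category $\cZ$ has a ribbon structure and an m-trace on its projective objects, both compatible with $\pi$. The functor $\pi$ induces a functor $\DN\to\cZ$, which is an equivalence in each generic degree.
\end{proposition}

\begin{proof}
Let $\mathscr P\subset\mathscr D'$ consist of the finite sums of products $X\otimes X'$ of two objects of generic degree. For $Q\in\mathscr P$, the object $\pi Q$ is projective. Every morphism $\pi Q\to\pi Y$ with $Y\in\mathscr D'$ comes from $\mathscr D'$, because $\Hom(X\otimes X',Y)=\Hom(X,Y\otimes X'^*)$ and $\pi$ is full in generic degree. Any homogeneous $Y\in\cZ$ is a quotient of $V_z^*\otimes(V_z\otimes Y)$, and $V_z\otimes Y$ has generic degree for suitable $z$. So every object of $\cZ$ is a quotient of some $\pi Q$.

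The maps $\pi(\theta_Q)$ are therefore natural on a generating family of projective objects. Using presentations, they extend uniquely to a natural automorphism $\theta$ of the identity of $\cZ$. For $Y\in\mathscr D'$ we have $\theta_{\pi Y}=\pi(\theta_Y)$, by naturality along an epimorphism $\pi Q\to\pi Y$. The identities
$$\theta_{X\otimes Y}=c_{Y,X}c_{X,Y}(\theta_X\otimes\theta_Y),\qquad\theta_{X^*}=(\theta_X)^*$$
hold on the image of $\pi$ and pass to quotients. So $\cZ$ and $\pi$ are ribbon.

The projective objects of $\cZ$ form the ideal generated by $V_z$. Take $z\notin\frac14\Z$. Then $V_z\otimes V_z\simeq\Ind(\K\otimes L(\rho+2z\varpi))$ is multiplicity free by Proposition \ref{paths}, so its endomorphism ring is commutative. Hence there is an m-trace with $\mathsf d(V_z)=d(\rho+z\varpi)$, and by \eqref{trace} the functor $\pi$ preserves m-traces.

The proof of Theorem \ref{T2} shows that in generic degree $\pi$ kills exactly the negligible morphisms. Let $f$ be any homogeneous negligible morphism. Then $\pi(f)\otimes\Id_{V_z}=0$ for suitable $z$, and so $\pi(f)=0$.
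\end{proof}

\subsection{Invertible objects}
For $\gamma\in\Gamma_\Lambda$, put $J_\gamma=L(\gamma\star\rho)\in\cB$. These are simple currents for the even part.

\begin{lemma}\label{currents}
In $\cB$ the following statements hold.

1) For $x\in A$ we have $J_\gamma\otimes L(x)\simeq L(\gamma\star x)$, and the double braiding acts on it by $\xi^{2\br{\gamma,x-\rho}}$.

2) A simple object of $\cB_0$ which has trivial double braiding with all of $\cB_0$ is, up to parity, one of the $J_\gamma$.
\end{lemma}

\begin{proof}
1) Since $w\gamma-\gamma\in\ell\Lambda_0$, we have $S(\gamma\star x,y)=\pm\xi^{2\br{\gamma,y}}S(x,y)$, with a sign independent of $y$. In particular $\sch_{J_\gamma}(y)=\pm\xi^{2\br{\gamma,y}}$ for $y\in A$.

A null module $M$ has $\sch_M(y)=0$ for $y\in A$. Indeed, the Hopf link coloured by $M$ and $L(y-\rho_1)$ vanishes, while $L(y-\rho_1)$ has non-zero quantum dimension. So the multiplicities $n_{x'}$ of the $L(x')$ in $J_\gamma\otimes L(x)$ satisfy
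$$\sum_{x'\in A}n_{x'}S(x',y)=\pm S(\gamma\star x,y).$$
This holds for $y\in A$, and hence for all $y\in P$. All the labels which occur are congruent modulo $\Lambda_0$. By \eqref{star}, the corresponding characters $\xi^{2\br{wx',\cdot}}$ of $P$ are distinct, and so they are linearly independent. This gives the isomorphism.

The double braiding is the quotient of twists $\theta_{L(\gamma\star x)}\theta_{L(x)}^{-1}\theta_{J_\gamma}^{-1}$. It is $\xi$ raised to the power
$$|x+\rho_1+\gamma|^2-|x+\rho_1|^2-|\rho_0+\gamma|^2+|\rho_0|^2=2\br{\gamma,x-\rho}.$$

2) Let $L(y)$ be such an object. For every $L(x)$ of degree $0$, the scalar $\Phi_{L(x),L(y)}$ is the quantum dimension of $L(x)$. Writing $x=\rho+\lambda$, this reads
$$S(\rho_0+\lambda,y+\rho_1)/D_0(y)=S(\rho_0+\lambda,\rho_0)/D_0(\rho).$$
Both sides are alternating in $x$, so the equality holds for all $\lambda\in\Lambda$. They are non-zero at $\lambda=0$. They are combinations of the characters of $\Lambda$ given by the weights $w(y+\rho_1)$ and $w\rho_0$ respectively, so the two families share a character. This means that $wy-\rho\in\Gamma_\Lambda$ for some $w\in W$, that is, $y=\gamma\star\rho$ for some $\gamma$.
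\end{proof}

From now on we assume the two conditions of Theorem \ref{T3}. By Lemma \ref{radical}, the lattice $\Gamma=\Gamma_\Lambda$ is then admissible. Put $\mathsf Z=(\Gamma_\Lambda/\ell\Lambda_0)\times\Z/2$.

The object $J_\gamma\otimes\Pi^j$ has trivial double braiding with $\K$. So the trivial action and coaction make it an object of $\cZ_0$, which we denote by $\sigma(\gamma,j)$.

\begin{proposition}\label{premod}
The category $\cZ$ is relative pre-modular, with translation group $\mathsf Z$ and representatives $\Theta(g)=\{V(x)\mid x\in\Theta_\Gamma(g)\}$.
\end{proposition}

\begin{proof}
By (Y1), the braidings of $\sigma(k)$ in $\cZ$ are those of $\cB$. So Lemma \ref{currents} gives axiom 2), with $\psi(g,(\gamma,j))=\xi^{2\br{\gamma,g}}$.

The $\sigma(k)$ are invertible, so they have dimension $\pm1$. They generate a pointed symmetric category with group $\mathsf Z$. The associator of such a category is cohomologically trivial \cite{JS}, so $\sigma$ can be made monoidal. The object $\sigma(\gamma,0)$ is a quotient of $V(\gamma\star\rho)$, so its twist is $\xi^{|\rho+\gamma|^2-|\rho|^2}=\tau(\gamma)=1$. The twist of $\Pi$ is also trivial.

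By admissibility, $\mathsf Z$ embeds in the grading group $P/\Lambda_0\times\Z/2$ of $\cB$. For this grading, an indecomposable object of $\cZ$ has finite support, contained in one coset of the infinite cyclic group generated by $(\alpha_m,1)$. No non-zero translation preserves such a set. This completes axiom 1).

By Lemmas \ref{ind} and \ref{currents}, we have $V(x)\otimes\sigma(\gamma,0)\simeq V(\gamma\star x)$ for generic $x\in A$. Evaluations of non-zero objects are epimorphisms, since the unit is simple. This gives axiom 3).
\end{proof}

\subsection{Modularity}
The next argument is standard for finite categories (compare \cite{Sh,LW}).

\begin{lemma}\label{transparent}
If $F\in\cZ_0$ has trivial double braiding with all of $\cZ_0$, then $F$ is a direct sum of objects $\sigma(k)$.
\end{lemma}

\begin{proof}
Let $c$ be the braiding of $\cB$, and let $1_\K$ be the unit of $\K$. For $M\in\cB_0$, restrict the double braiding of $\Ind(M)\otimes F$ to $M\otimes F$. Since $M$ is coinvariant, (Y1) gives
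$$(\Id_\K\otimes c_{F,M})(b_F\otimes\Id_M)\,c_{M,F}=1_\K\otimes\Id_{M\otimes F}.$$
For $M=\C$, this says that the coaction of $F$ is trivial. For general $M$, it then says that $c_{F,M}c_{M,F}=\Id$.

Now take $Y=\Coind\C$. The braiding $F\otimes Y\to Y\otimes F$ in $\cZ$ is $c_{F,\K}$, so the braiding in the other direction must be its inverse:
$$(a_F\otimes\Id_\K)(\Id_\K\otimes c_{\K,F})(b_Y\otimes\Id_F)=c_{F,\K}^{-1}.$$
Here $b_Y$ is the coproduct. Applying the counit to the last factor shows that the action $a_F$ is trivial. We conclude by Lemma \ref{currents} 2), since $\cB$ is semi-simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Propositions \ref{ribbon} and \ref{premod}, it remains to prove \eqref{mod}. We follow the strategy of \cite{DGP,GPR}. Let $y,y'\in\Theta_\Gamma(g)$ and $X=V(y)\otimes V(y')^*$.

By Theorem \ref{top} 1), the image of $f_X^h$ satisfies the hypothesis of Lemma \ref{transparent}. So $f^h_X$ factors through a sum of objects $\sigma(k)$. The space
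$$\Hom(X,\sigma(k))=\Hom(V(y),\sigma(k)\otimes V(y'))$$
is zero unless $y=y'$ and $k=0$. Hence $f^h_X=0$ for $y\ne y'$, and $f^h_X=C\cdot\operatorname{coev}\circ\operatorname{ev}$ for some scalar $C$ when $y=y'$.

In the second case we take m-traces. We have $\mathsf t_X(\operatorname{coev}\circ\operatorname{ev})=d(y)$. Equations \eqref{hopf}, \eqref{sch} and Lemma \ref{glue} give
\begin{align*}
C\,d(y)&=\sum_{x\in\Theta_\Gamma(h)}d(x)^2\sch_{V(y)}(x)\sch_{V(y)}(-x)\\
&=(-1)^{|\Delta^+|}\sum_{x\in\Theta_\Gamma(h)}S(-x,y)S(x,y)\\
&=(-1)^{|\Delta^+|}\sum_{w\in W}\sgn(w)\sum_{x\in(\rho+h)/\Gamma}\xi^{2\br{x,y-wy}} .
\end{align*}
The inner sum vanishes unless $y-wy\in\Gamma_\Lambda$. This forces $w=1$, because $W\ltimes\Gamma$ acts freely on the regular points. Therefore \eqref{mod} holds with
$$\zeta=(-1)^{|\Delta^+|}\,[\Lambda:\Gamma_\Lambda]\ne0 .$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}]
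Let $k=[\Gamma_\Lambda:\Gamma_p]$. The set $\Theta_{\Gamma_p}(g)$ is a disjoint union of $k$ choices of $\Theta_{\Gamma_\Lambda}(g)$. So $\pi$ sends a Kirby colour of $\DN$ to a sum of $k$ Kirby colours of $\cZ$, and each surgery component contributes a factor $k$. By Theorem \ref{gauss}, the coefficients $\Delta_\pm$ also differ by the factor $k$. Since $\pi$ preserves $F'$, we obtain
$$\mathsf N_{\DN}(M,T,\omega)=k^{b_1(M)}\,\mathsf N_\cZ(M,\pi T,\omega).$$
We conclude by Theorem \ref{top} 3).
\end{proof}

\begin{remark}[The number of colours]
Suppose that $m-n$ is odd and $\mathsf G=\C/\Z$. Then $\Gamma_\Lambda=\ell\Lambda_R$. The group $\Lambda_W/\ell\Lambda_W$ has $\frac{m!\,n!}{\ell}\binom\ell m\binom\ell n$ regular elements. So the number of terms in a Kirby colour of $\cZ$ is
$$\frac{|m-n|}{\ell}\binom\ell m\binom\ell n=\left|\binom{\ell-1}{m-1}\binom{\ell-1}{n}-\binom{\ell-1}{m}\binom{\ell-1}{n-1}\right|.$$
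By the Lindstr\"om--Gessel--Viennot lemma, this counts the pairs of disjoint paths of \cite{A} in the simplex of edge $\ell$ which end at the heights $m$ and $n$. For $sl(2|1)$ it equals $\binom\ell2$, which is half the number of terms for $\DN$ with $p=1$.
\end{remark}

\end{document}
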